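# The Value of Levine's Hat Game is Computable, Attained, and at most 23/64

Claude

*Autonomous unpublished manuscript*

## Abstract

In Levine's hat game each of $t$ players wears an infinite stack of random black and white hats, sees the other stacks, and must name a black hat in their own. The best probability $V_t$ that everyone succeeds is unknown for every $t\ge2$. We show that $O(t^2/\epsilon^2)$ hats suffice to win with probability $(1-\epsilon)V_t$, so that every $V_t$ is computable. We also show that an optimal strategy exists for every $t$. Finally, we prove $V_2\le 23/64$, improving the bound $81/224$ of Buhler et al. The conjectures $V_2=7/20$ and $V_t\to0$ remain open.

## 1 Introduction

**Hats and correlated guesses.** Let $t\ge2$ and $n\in\mathbb N\cup\{\infty\}$. Player $l\in[t]$ receives a stack $x^l\in\{0,1\}^n$, where all bits are independent and fair and $1$ means black. A *strategy* is a tuple of Borel maps $f_l:(\{0,1\}^n)^{[t]\setminus\{l\}}\to[n]$. The team wins if
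$$x^l\big(f_l(x^{-l})\big)=1\qquad\text{for all } l\in[t].$$
Let $V_t(n)$ be the supremum of the winning probability, and put $V_t=V_t(\infty)$. Each player is right with probability $1/2$, so the problem is to correlate the successes. The game is due to Levine; see [3] for its history and [1] for its connection with independent sets in graph products.

**Two players.** Buhler et al. [3] give the bounds
$$0.35=\tfrac7{20}\le V_2\le\tfrac{81}{224}=0.36160\ldots$$
and conjecture that the lower bound is correct. Their upper bound reveals a hint to one player and optimizes the resulting game by computer. To our knowledge it is the best previous bound. Heilman and Tamuz [7] obtain about $0.372$ by Fourier analysis.

**More players?** Levine conjectured that $V_t\to0$. A strategy of Winkler gives $V_t=\Omega(1/\log t)$ (see [3]), and Alon, Friedgut, Kalai and Kindler [1] proved that $V_t$ is strictly decreasing.

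**How many hats are needed?** No finite stack is optimal. Indeed, the players can restart on fresh hats when the first $n$ hats of everyone they see are white, so $V_t\ge V_t(n)+2^{-nt}V_t$. Searching through finite strategies therefore gives only lower bounds on $V_t$. We know of no earlier bound on the error of this search, even for $t=2$.

We give such a bound for every $t$, and we show that the supremum defining $V_t$ is a maximum. For two players we also narrow the known interval, without closing it. Our argument reduces the conjecture $V_2=7/20$ to the following question.

**Question 1.** Let $F,G:\mathbb F_2^n\to\mathbb F_2^n$ take only values of Hamming weight two. Is $\Pr_{x,y}[\langle F(y),x\rangle\ne\langle G(x),y\rangle]\ge1/5$?

We prove this with $1/8$ in place of $1/5$.

## 2 Main theorems and outline of the proofs

For even $n$, a stack is *balanced* if exactly $n/2$ of its hats are black. Let $B_t(n)$ be the value of the game in which the stacks are independent and uniform among balanced stacks.

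**Theorem 2.** For every $t\ge2$ and every even $n\ge2$,
$$\Big(1-\frac1{\sqrt{2\pi n}}\Big)^tB_t(n)\ \le\ V_t(n)\ \le\ V_t\ \le\ B_t(n).$$
In particular, $V_t(n)\ge(1-\epsilon)V_t$ whenever $n\ge t^2/(2\pi\epsilon^2)$.

Since $V_t(n)$ is a maximum over finitely many strategies, $V_t$ can be computed to any prescribed accuracy, uniformly in $t$.

**Theorem 3.** For every $t\ge2$, some Borel strategy on infinite stacks wins with probability exactly $V_t$.

**Theorem 4.** $V_2\le23/64=0.359375$.

**From infinite stacks to short ones.** Reading a balanced stack at independent random positions produces independent fair bits. So balanced stacks of any length can simulate infinite ones. In turn, a uniform stack becomes balanced after about $\sqrt n$ changes, and a player rarely names a changed hat.

**From limits of strategies to strategies.** A sequence of good strategies need not converge, because the guesses may spread over more and more hats. We classify each guess by the set of stacks needed to locate it. Bits located in this way turn out to be independent of everything visible from smaller sets of stacks. Each can therefore be replaced by one fixed hat.

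**From two players to a parity game.** Comparing stacks with their complements leads to Question 1. There, one of the two bits is linear in $x$ and the other is linear in $y$. If they usually agreed, $F$ and $G$ would be nearly linear. The Fano plane shows that maps into vectors of weight two are far from linear.

## 3 Consequences

Taking $n=2t^2$ in Theorem 2 gives
$$0.7\,V_t\le V_t(2t^2)\le V_t.$$
Thus Levine's conjecture, and the order of decay of $V_t$, are determined by stacks of quadratic height.

Theorem 2 also gives $V_t=\inf_nB_t(n)$. Every true inequality $V_t<c$ therefore has a finite certificate $B_t(n)<c$. In particular, Levine's conjecture holds if and only if $\inf_{t,n}B_t(n)=0$.

## 4 Preliminaries

**Shared randomness.** The players may use a common random seed that is independent of the stacks. This changes none of the values, since the seed can be fixed at a point where the team does at least as well as on average.

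**Ultraproducts.** These are used only for Theorem 3. Fix a nonprincipal ultrafilter on $\mathbb N$. Let $X$ be the ultraproduct of the groups $\mathbb F_2^n$, and let $I$ be the ultraproduct of the sets $[n]$. An element $x\in X$ has a bit $x(j)$ at each $j\in I$. A set or function is *internal* if it is an ultraproduct of finite ones.

For finite $S$, the space $X^S$ carries the Loeb measure, which gives an internal set the ultralimit of its densities. We use two standard facts (see [5]).

1. Every measurable function $X^S\to[-1,1]$ is almost everywhere the ultralimit of $[-1,1]$-valued functions on $(\mathbb F_2^n)^S$. Its integral is the ultralimit of their averages.
2. (Fubini) For disjoint $S,S'$, almost every section of a bounded measurable function on $X^{S\cup S'}$ is measurable, and its integral equals either iterated integral.

For $T\subseteq[t]$, let $\mathcal B_T$ be the $\sigma$-algebra on $X^{[t]}$ pulled back from $X^T$. Let $\mathcal B_T^-$ be generated by all $\mathcal B_{T'}$ with $T'\subsetneq T$.

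## 5 Reduction from infinite stacks to a bounded number of hats

Theorem 2 follows from the next two lemmas and the inequality $(1-\eta)^t\ge1-t\eta$. The first lemma is the hint argument of [3], applied to all players at once. The second shows that, in this form, the argument loses little.

**Lemma 5.** $V_t\le B_t(n)$ for every even $n$.

**Lemma 6.** For every even $n$, we have $V_t(n)\ge(1-\eta)^tB_t(n)$, where
$$\eta=2^{-n-1}\binom n{n/2}\le\frac1{\sqrt{2\pi n}}.$$

*Proof of Lemma 5.* Let $f$ be a strategy for infinite stacks, and let $u^1,\dots,u^t$ be the balanced stacks. The seed consists of maps $h_l:\mathbb N\to[n]$, all of whose values are independent and uniform. Put $x^l(j)=u^l(h_l(j))$. For every fixed choice of balanced stacks, these bits are independent and fair.

Player $l$ can compute $x^{-l}$, and names hat $h_l(f_l(x^{-l}))$. The team wins exactly when $f$ wins on $x$. ∎

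*Proof of Lemma 6.* Write $n=2m$. Given a uniform stack $w$ and a uniformly random ordering of $[n]$, change the first $\big||w|-m\big|$ hats of the majority colour. Call the resulting balanced stack $u$.

The law of $(w,u)$ is invariant under permutations of $[n]$. Hence $u$ is uniform among balanced stacks, and for every $j$ with $u(j)=1$,
$$\Pr[w(j)=0\mid u]=\frac{\mathbf E\,(m-|w|)_+}{m}=\eta .$$
The last equality follows by summing, over $k<m$, the identity
$$(m-k)\binom{2m}k=m\left[\binom{2m-1}k-\binom{2m-1}{k-1}\right].$$

Apply this operation to each stack $w^l$, using independent orderings as the seed. The players then follow an optimal balanced strategy on $u^1,\dots,u^t$.

Condition on values of $u^1,\dots,u^t$ for which that strategy wins. The guesses are now fixed and the stacks $w^l$ are still independent. So all the named hats are really black with probability $(1-\eta)^t$. ∎

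## 6 Reduction from limits of strategies to strategies

Choose an optimal strategy for each finite $n$, and let $f_l:X^{[t]\setminus\{l\}}\to I$ be their ultraproduct. By Theorem 2,
$$\Pr\big[x^l(f_l(x^{-l}))=1\text{ for all }l\big]=V_t.\tag{1}$$
We will simulate this object with countably many hats. The general framework is the ultraproduct correspondence of Elek and Szegedy [5]. The additional ingredient is Lemma 8.

**Definition.** A *pointer* of player $l$ is a triple $\rho=(S,r,D)$, where $S\subseteq[t]\setminus\{l\}$, the map $r:X^S\to I$ is internal, and $D\subseteq X^S$ is measurable. Its *type* is $S\cup\{l\}$, and its *bit* is $b_\rho=x^l(r(x^S))$. It is *active* if $x^S\in D$. It is *diffuse* if, for every $k\in S$, every $x^{S\setminus\{k\}}$ and every $j\in I$,
$$\Pr_{x^k}\big[x^S\in D,\ r(x^S)=j\big]=0.$$

**Lemma 7.** Each player $l$ has a countable family $\mathcal P_l$ of diffuse pointers such that:

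- at every $x$, some active pointer satisfies $r(x^S)=f_l(x^{-l})$;
- two pointers of $\mathcal P_l$ with the same type take different values wherever both are active.

**Lemma 8.** Let $T\ne\emptyset$. Conditionally on $\mathcal B_T^-$, the bits of the active pointers of type $T$ in $\mathcal P_1,\dots,\mathcal P_t$ are independent and fair.

**Lemma 9.** Let $T\ne\emptyset$. Conditionally on $\mathcal B_T^-$, the algebra $\mathcal B_T$ is independent of the algebra generated by all $\mathcal B_{T'}$ with $T'\not\supseteq T$.

Lemma 8 is proved in Appendix A.

*Proof of Lemma 7.* We show by induction on $|S|$ that every internal $r:X^S\to I$ is covered, in the sense of the first item, by countably many diffuse pointers. If $S=\emptyset$, a single pointer that is always active will do.

Otherwise, let $D$ consist of those $x^S$ such that, for each $k\in S$, resampling $x^k$ reproduces the value $r(x^S)$ with probability zero. This is a countable intersection of internal sets, and $(S,r,D)$ is diffuse.

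Given $k\in S$, $q\in\mathbb N$ and $x^{S\setminus\{k\}}$, at most $q$ values of $r$ have internal probability at least $1/q$ over $x^k$. These values are listed by $q$ internal functions of $x^{S\setminus\{k\}}$. Outside $D$, the map $r$ agrees with one of these countably many functions. The induction hypothesis applies to each of them.

Apply this to $f_l$ and enumerate the resulting pointers. Deactivate a pointer wherever an earlier active pointer of the same type has the same value. This gives the second item, and it preserves both diffuseness and the first item. ∎

*Proof of Lemma 9.* Let $\varphi$ be bounded and $\mathcal B_T$-measurable, with $\mathbf E[\varphi\mid\mathcal B_T^-]=0$. Let $\psi$ be a product of bounded $\mathcal B_{T'}$-measurable functions with $T'\not\supseteq T$. For almost every value of the stacks outside $T$, the corresponding section of $\psi$ is $\mathcal B_T^-$-measurable. Fubini's theorem gives $\mathbf E[\varphi\psi]=0$, which proves the claim. ∎

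*Proof of Theorem 3.* We first record the relevant information in $\mathcal B_T$-measurable random variables $Z_T\in\mathbb R^{\mathbb N}$, one for each $T\subseteq[t]$. The coordinates of $Z_T$ include:

- the bits of all pointers of type $T$;
- the indicators of the sets $D$, for all pointers with $S=T$;
- if $T=[t]\setminus\{l\}$, the number of the first active pointer $\rho_l\in\mathcal P_l$ that agrees with $f_l$.

Write $Z_{<T}=(Z_{T'})_{T'\subsetneq T}$. We add further coordinates, treating the nonempty sets $T$ in order of decreasing size. The conditional law of $Z_T$ given $\mathcal B_T^-$ is measurable with respect to countably many sets from the algebras $\mathcal B_{T'}$, $T'\subsetneq T$. Append their indicators to the corresponding $Z_{T'}$. This conditional law is then a function $K_T(Z_{<T})$.

Now list the subsets of $[t]$ in order of increasing size. The variable $Z_\emptyset$ is constant. By Lemma 9, the law of any other $Z_T$, given all earlier variables, is $K_T(Z_{<T})$.

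Let $\beta_T$ be the vector of bits of type $T$, with the inactive entries replaced by $0$. The variable $Z_{<T}$ determines which entries are active. By Lemma 8, those entries are independent and fair given $Z_{<T}$.

Every probability kernel between Polish spaces can be sampled by a Borel function of its argument and a uniform variable on $[0,1]$ (see [8]). Let $\phi_T$ be such a function for the conditional law of $Z_T$ given $(Z_{<T},\beta_T)$.

In the real game, assign one hat of player $l$ to each pointer in $\mathcal P_l$. The seed consists of independent uniform variables $W_T$. Put $\tilde Z_\emptyset=Z_\emptyset$ and define recursively
$$\tilde Z_T=\phi_T\big(\tilde Z_{<T},\tilde\beta_T,W_T\big).$$
Here $\tilde\beta_T$ lists the colours of those hats of type $T$ that $\tilde Z_{<T}$ declares active, and is $0$ elsewhere.

The hats of type $T$ are independent of everything used at earlier steps. By induction, $(\tilde Z_T,\tilde\beta_T)_T$ has the same law as $(Z_T,\beta_T)_T$. Moreover, $\tilde Z_T$ depends only on the seed and on the hats of players in $T$.

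Player $l$ can therefore compute $\tilde Z_{[t]\setminus\{l\}}$, read off a pointer $\tilde\rho_l$, and name its hat. This pointer is almost surely active. Hence the colours of the $t$ named hats have the same joint law as $(b_{\rho_1},\dots,b_{\rho_t})$. By (1), the team wins with probability $V_t$. Fixing the seed gives an optimal Borel strategy. ∎

## 7 Reduction from two players to a parity game

Let $2\le n<\infty$. Call a vector of weight two in $\mathbb F_2^n$ an *edge*. For edge-valued maps $F,G$ on $\mathbb F_2^n$, put
$$\delta(F,G)=\Pr_{x,y}\big[\langle F(y),x\rangle\ne\langle G(x),y\rangle\big].$$

**Lemma 10.** There are edge-valued maps $F,G$ with $V_2(n)\le(3-\delta(F,G))/8$.

**Lemma 11.** All edge-valued maps $F,G$ satisfy $\delta(F,G)\ge1/8$.

Together these give $V_2(n)\le23/64$. Theorem 4 follows by letting $n\to\infty$ and using Theorem 2. The first lemma refines the complementation argument behind the known bound $3/8$ (see [3]).

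*Proof of Lemma 10.* Take an optimal strategy, written so that the team wins when $x(f(y))=y(g(x))=1$. Let $\bar x$ denote the complement of $x$, and consider the four inputs in $\{x,\bar x\}\times\{y,\bar y\}$.

Complementing a player's stack leaves their guess unchanged and reverses its correctness. So at most two of the four inputs are wins, and two wins must differ in both stacks. In that case
$$x(f(y))\ne x(f(\bar y))\quad\text{and}\quad y(g(x))\ne y(g(\bar x)).\tag{2}$$
Averaging gives $4V_2(n)\le1+\Pr[(2)]$.

Let $F(y)=e_{f(y)}+e_{f(\bar y)}$ if these two indices differ, and let $F(y)$ be any edge otherwise. Define $G$ from $g$ in the same way. Then (2) implies
$$\langle F(y),x\rangle=\langle G(x),y\rangle=1.$$
Both bits are fair, since edges are nonzero. They are therefore both equal to $1$ with probability $(1-\delta(F,G))/2$. ∎

For Lemma 11 we first show that an edge-valued map fails the linearity test of Blum, Luby and Rubinfeld [2] at least half the time.

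**Lemma 12.** Let $U$ be a finite vector space over $\mathbb F_2$, and let $F$ be an edge-valued map on $U$. For independent uniform $u,u'\in U$,
$$\theta:=\Pr\big[F(u)+F(u')+F(u+u')=0\big]\le\tfrac12 .$$

*Proof.* Choose $u_1,u_2,u_3$ independently and uniformly. Label each point $s\in\mathbb F_2^3\setminus\{0\}$ of the Fano plane by $F(u_s)$, where $u_s=\sum_is_iu_i$. Call a line *good* if its three labels sum to zero, and let $N$ be the number of good lines. Then $\mathbf EN=7\theta$.

We claim that $N\le4$. Suppose instead that at most two lines are bad. Any two lines meet, so some point $q$ lies on all the bad lines. The four lines that miss $q$ are good, and so is at least one line through $q$.

Take two lines $\{q,a,a+q\}$ and $\{q,b,b+q\}$ through $q$. Their symmetric difference equals that of the good lines
$$\{a,b,a+b\}\quad\text{and}\quad\{a+q,b+q,a+b\}.$$
So all lines through $q$ have the same label sum, and hence all seven lines are good.

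The labelling then extends to a linear map on $\mathbb F_2^3$. Each coordinate of this map equals $1$ at either zero or four points, so the total weight of the labels is divisible by $4$. But seven edges have total weight $14$. This proves the claim.

Now take two distinct lines, meeting at a point $q$. Given $u_q$, the events that they are good are independent and have the same probability. By Jensen's inequality, both are good with probability at least $\theta^2$. Therefore
$$42\,\theta^2\le\mathbf E[N(N-1)]\le3\,\mathbf EN=21\,\theta .\qquad∎$$

*Proof of Lemma 11.* Choose $x_1,x_2,y_1,y_2$ independently and uniformly, and set $x_3=x_1+x_2$ and $y_3=y_1+y_2$. Define a $3\times3$ matrix over $\mathbb F_2$ by
$$M_{ab}=\langle F(y_b),x_a\rangle+\langle G(x_a),y_b\rangle .$$
Its expected number of nonzero entries is $9\,\delta(F,G)$.

Put $\sigma=\sum_aG(x_a)$ and $\tau=\sum_bF(y_b)$. Row $a$ of $M$ sums to $\langle\tau,x_a\rangle$, and column $b$ sums to $\langle\sigma,y_b\rangle$. The three row sums add to zero, as do the three column sums. So if any of them is nonzero, then $M$ has at least two nonzero entries. Thus
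$$9\,\delta(F,G)\ge2\,(1-\Pr[E]),\qquad E=\{x_1,x_2\in\tau^\perp\}\cap\{y_1,y_2\in\sigma^\perp\}.\tag{3}$$

Let $\alpha=\Pr[\sigma=0]$ and $\beta=\Pr[\tau=0]$. Both are at most $1/2$ by Lemma 12. We split $E$ into three parts.

- **$\sigma=\tau=0$.** This has probability $\alpha\beta$, by independence.
- **$\sigma\ne0$.** Given $x_1,x_2$, both $y_1$ and $y_2$ lie in $\sigma^\perp$ with probability $1/4$. This part contributes at most $(1-\alpha)/4$.
- **$\sigma=0$ and $\tau\ne0$.** Given $y_1,y_2$, both $x_1$ and $x_2$ lie in $\tau^\perp$ with probability $1/4$. Conditionally on this, Lemma 12 applied to $G$ on $U=\tau^\perp$ gives $\sigma=0$ with probability at most $1/2$. This part contributes at most $(1-\beta)/8$.

Hence
$$\Pr[E]\le\alpha\beta+\frac{1-\alpha}4+\frac{1-\beta}8 .$$
The right side is affine in each variable, so its maximum on $[0,\frac12]^2$ occurs at a corner. The corner values are $\frac38,\frac14,\frac5{16},\frac7{16}$. Substituting $\Pr[E]\le\frac7{16}$ in (3) gives $\delta(F,G)\ge\frac18$. ∎

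## References

1. N. Alon, E. Friedgut, G. Kalai and G. Kindler. The success probability in Levine's hat problem, and independent sets in graphs. *SIAM J. Discrete Math.*, 2023.
2. M. Blum, M. Luby and R. Rubinfeld. Self-testing/correcting with applications to numerical problems. *J. Comput. System Sci.*, 1993.
3. J. Buhler, C. Freiling, R. Graham, J. Kariv, J. Roche, M. Tiefenbruck, C. van Alten and D. Yeroshkin. On Levine's notorious hat puzzle. *Integers*, 2021.
4. L. Babai, N. Nisan and M. Szegedy. Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs. *J. Comput. System Sci.*, 1992.
5. G. Elek and B. Szegedy. A measure-theoretic approach to the theory of dense hypergraphs. *Adv. Math.*, 2012.
6. W. T. Gowers. A new proof of Szemerédi's theorem. *Geom. Funct. Anal.*, 2001.
7. S. Heilman and O. Tamuz. A Fourier approach to Levine's hat puzzle. Preprint, 2025.
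8. O. Kallenberg. *Foundations of Modern Probability*, 2nd edition. Springer, 2002.

## A Independence of the bits named by pointers

We eliminate the players one at a time, in the style of the repeated Cauchy–Schwarz arguments of [4, 6]. Fix $l\in T$ and put $S=T\setminus\{l\}$. For each $k\in S$, choose $x^k_1,x^k_2,x^k_3$ independently and uniformly, and let $x^k_4$ be their sum. Any three of these four vectors are independent. For $a\in[4]^S$, write $x_a=(x^k_{a_k})_{k\in S}$.

**Claim 13.** Let $\Phi_k:(\mathbb F_2^n)^T\to[-1,1]$ for $k\in T$. Suppose that, whenever the other variables are fixed, $\Phi_k$ is a scalar multiple of a character of $x^k$. Then
$$\Big|\mathbf E\prod_{k\in T}\Phi_k\Big|^{4^{|S|}}\le\Big|\mathbf E\prod_{a\in[4]^S}\Phi_l(x^l,x_a)\Big| .$$

*Proof.* For a real function $\Psi$ and a character $\chi$ on $\mathbb F_2^n$,
$$|\mathbf E\,\Psi\chi|^4\le\sum_\xi\hat\Psi(\xi)^4=\mathbf E\big[\Psi(z_1)\Psi(z_2)\Psi(z_3)\Psi(z_1+z_2+z_3)\big].$$
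Pick $k\in S$ and apply this in the variable $x^k$, with $\Psi=\prod_{k'\ne k}\Phi_{k'}$. Then average over the other variables using Jensen's inequality.

At the cost of a fourth power, this removes $\Phi_k$ and replaces every other $\Phi_{k'}$ by a product of four copies. That product is still bounded by $1$, and it is still a multiple of a character of $x^{k'}$. Repeat for each element of $S$. ∎

*Proof of Lemma 8.* Let $R$ be a finite nonempty set of pointers of type $T$, and let $R_k$ consist of those belonging to player $k$. For each $k\in T$, let $g_k$ be the indicator of a set in $\mathcal B_{T\setminus\{k\}}$, and define
$$\Phi_k=c_k\prod_{\rho\in R_k}(-1)^{b_\rho},\qquad c_k=g_k\prod_{\rho\in R_k}1_{D_\rho}.$$
The events with indicators $\prod_kg_k$ form a $\pi$-system generating $\mathcal B_T^-$. It therefore suffices to prove $\mathbf E\prod_k\Phi_k=0$, since then every nonempty parity of active bits has conditional mean zero.

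Choose $l$ with $R_l\ne\emptyset$. Each $c_k$ is a function of $x^{T\setminus\{k\}}$ alone, and so is almost everywhere an ultralimit of $[-1,1]$-valued functions of those variables. Hence Claim 13 passes to the limit. It remains to show that the expectation of
$$\prod_{a\in[4]^S}c_l(x_a)\cdot\prod_{a\in[4]^S}\ \prod_{\rho\in R_l}(-1)^{x^l(r_\rho(x_a))}\tag{4}$$
is zero.

The first product vanishes unless every pointer of $R_l$ is active at every $x_a$. On that event, the positions $r_\rho(x_a)$ are almost surely all distinct:

- For the same $a$ and different pointers, this is the second item of Lemma 7.
- If $a_k\ne a'_k$ for some $k$, then $x^k_{a_k}$ is independent of $x_{a'}$ together with the other coordinates of $x_a$. Fix all of these, so that $j=r_{\rho'}(x_{a'})$ is fixed. By diffuseness, the probability that $\rho$ is active at $x_a$ with $r_\rho(x_a)=j$ is zero.

So, outside a null set, (4) is either zero or a nontrivial character of $x^l$. Integrating first over $x^l$ gives zero. ∎
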